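\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{The Ramsey goodness threshold for fans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected graph $F$ is $K_p$-good if $r(K_p,F)=(p-1)(|F|-1)+1$. Chung and Lin proved that the fan $F_n=K_1+nK_2$ is $K_p$-good for $n\ge 27p^2$, and asked whether a linear bound suffices. We show that $n\ge Cp/\log p$ suffices, which is best possible up to the constant $C$. Consequently $r(K_p,F_n)=\Theta(np+p^2/\log p)$ uniformly in $n$ and $p$.

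More generally, let $H$ be a fixed graph with at least one edge and let $\ell=r(K_p,H)$. We show that $K_1+nH$ is $K_p$-good for $n\ge C_H\,\ell\log\log\ell/\log\ell$. If $H$ is bipartite, then $n\ge C_H\,\ell/\log\ell$ is enough, and if $H=K_h$, then $n\ge C_h(p/\log p)^{h-1}$ is enough.
\end{abstract}

\section{Introduction}

The Ramsey number $r(K_p,F)$ is the least $N$ for which every $N$-vertex graph has an independent set of size $p$ or a subgraph isomorphic to $F$. When $F$ is connected, $p-1$ disjoint cliques of order $|F|-1$ show that
\begin{align}\label{lower}
r(K_p,F)\ge (p-1)(|F|-1)+1.
\end{align}
Following Burr and Erd\H{o}s \cite{be}, we call $F$ {\em $K_p$-good} if (\ref{lower}) is an equality. Chv\'atal \cite{c} proved that every tree has this property.

The {\em generalized fan} $K_1+nH$ consists of $n$ disjoint copies of $H$ and one vertex adjacent to all of their vertices. The {\em fan} is $F_n=K_1+nK_2$. Throughout, $h=|H|$ and $\ell=r(K_p,H)$. Li and Rousseau \cite{lr} proved that $K_1+nH$ is $K_p$-good once $n$ is large enough. Surahmat, Baskoro and Broersma \cite{sbb} conjectured that $n\ge p$ is enough for $F_n$, which is known for $p\le 6$ (see \cite{cl,zc}).

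Chung and Lin \cite{cl} obtained the bound $n\ge 53p\ell/h$, and $n\ge 27p^2$ for fans. They asked how far these can be lowered, and in particular whether the second can be made linear. Zhang and Chen \cite{zc} reduced them to $n\ge 2p\ell/h$ and $n\ge (p^2-p-2)/2$. Recently, in proving a conjecture of Brandt, Hou and Wang \cite{hw} showed that every graph $G$ satisfies
\[
\alpha(G)\ge \frac{|G|}{\max\{\omega(G),\,5(\Delta(G)+1)/6\}}.
\]
They do not discuss fans. However, a $(K_1+nH)$-free graph $G$ with $\alpha(G)<p$ has $\omega(G)\le nh$, and removing copies of $H$ greedily from a neighborhood gives
\begin{align}\label{maxdeg}
\Delta(G)<(n-1)h+\ell .
\end{align}
So their theorem yields goodness for $n\ge 5(\ell-h)/h$, which for fans is $n\ge 5(p-2)/2$. These are the best general bounds that we know to follow from earlier work.

Our first theorem determines the order of the threshold for fans. It is sublinear.

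\begin{theorem}\label{fan}
There are constants $C>c>0$ such that, for every $p\ge3$, the fan $F_n$ is $K_p$-good if $n\ge Cp/\log p$ and is not $K_p$-good if $n\le cp/\log p$.
\end{theorem}

In particular, the conjecture of Surahmat, Baskoro and Broersma holds for all sufficiently large $p$. We also obtain the order of every fan-complete Ramsey number.

\begin{corollary}\label{order}
Uniformly for $n\ge1$ and $p\ge 3$, we have $r(K_p,F_n)=\Theta(np+p^2/\log p)$.
\end{corollary}

For every fixed $H$, the threshold is sublinear in $\ell$.

\begin{theorem}\label{general}
Let $H$ be a graph with at least one edge, let $p\ge3$, and let $\ell=r(K_p,H)$. Then $K_1+nH$ is $K_p$-good in each of the following cases.

\medskip
(i) $n\ge C\ell\log\log\ell/\log\ell$, where $C=C(H)$.

(ii) $n\ge\max\{C\ell/\log\ell,\ r(K_p,H-I)^{1+\zeta}\}$, where $I$ is an independent set of $H$, $\zeta>0$ and $C=C(H,\zeta)$.
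\end{theorem}

\begin{corollary}\label{special}
If $H$ is bipartite and has an edge, then $K_1+nH$ is $K_p$-good for $n\ge C_H\,\ell/\log\ell$. For $h\ge2$, the graph $K_1+nK_h$ is $K_p$-good for $n\ge C_h(p/\log p)^{h-1}$.
\end{corollary}

Goodness of $K_1+nK_h$ requires $(p-1)nh+1\ge r(K_p,K_{h+1})$. Hence the last bound is sharp up to a polylogarithmic factor, by the lower bounds of Brada\v{c} \cite{br}. For $h\ge4$, the estimate $r(K_p,K_{h+1})=p^h/(\log p)^{h-1+o(1)}$ of the preprints \cite{oai-r} reduces this factor to $(\log p)^{o(1)}$.

All of our upper bounds come from the following statement.

\begin{theorem}\label{ind}
For every graph $H$ of order $h\ge2$ and every $0<\gamma<1$, there is $c>0$ such that the following holds when $m=nh$ is sufficiently large. Let $G$ be a $(K_1+nH)$-free graph satisfying one of these conditions.

\medskip
(A) $|G|\le m^3$, $\Delta(G)\le cm\log m$, and every $H$-free vertex set can be split into two sets, each inducing maximum degree at most $m^{1-\gamma}$.

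(B) $|G|\le m^{2-\gamma}$ and $\Delta(G)\le cm\log m/\log\log m$.

\medskip\noindent
Then $\alpha(G)\ge |G|/m$.
\end{theorem}

In such a graph, each neighborhood consists of fewer than $m$ vertices together with an $H$-free set. We sample a random vertex set in which the $H$-free sets create no edges, and bound its independence number by counting edges and triangles. Since the result is exact, every error must be paid for by some deviation of $G$ from a union of $m$-cliques.

Several ingredients are adapted from earlier work. The division into dense clusters and sparse vertices follows Reed \cite{reed}, and the induction in Lemma \ref{tri} is in the style of Shearer \cite{sh}. Martingale weights controlled by entropy are due to Johansson \cite{jo}; see Martinsson and Steiner \cite{ms} for a related weighted approach to independent sets. Lemma \ref{mult} is a form of a recursion from \cite{aeks,jo}, and a close variant appears in \cite{oai-i}.

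We use the following notation. All logarithms are natural. We write $N(v)$ for the neighborhood of $v$, and set $N_X(v)=N(v)\cap X$ and $d_X(v)=|N_X(v)|$. The numbers of edges and triangles inside $X$ are $e(X)$ and $t(X)$, and $e(X,Y)$ counts the edges between disjoint sets $X$ and $Y$. For a weight function $w$, let $w(X)=\sum_{v\in X}w(v)$.

\section{Proofs of Theorems \ref{fan} and \ref{general}}

In this section we assume Theorem \ref{ind}.

\medskip\noindent
{\bf Proof of Theorem \ref{general}.} Put $m=nh$, which is as large as we wish if $C$ is large. Suppose that $G$ is $(K_1+nH)$-free, $|G|=(p-1)m+1$ and $\alpha(G)<p$. Then $\alpha(G)<|G|/m$, so it suffices to verify (A) or (B). Note that $\ell\ge p$.

In case (ii), $\ell\le (2/C)m\log m$. With (\ref{maxdeg}), this gives the bounds on $|G|$ and $\Delta(G)$ in (A). Define $\gamma$ by $1-(h+2)\gamma=1/(1+\zeta)$. Let $J$ be an $H$-free set, so that $|J|<\ell\le m\log m$, and let $J'=\{v\in J: d_J(v)>m^{1-\gamma}\}$. If $|J'|>m^{1-\gamma}$, then by averaging some $h$ vertices of $J$ have at least
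\[
m^{1-\gamma}\Big(\frac{m^{-\gamma}}{2\log m}\Big)^h\ge m^{1-(h+2)\gamma}\ge r(K_p,H-I)
\]
common neighbors in $J$. These neighbors contain $H-I$, so $J$ contains $H$, a contradiction. Thus $J'$ and $J\setminus J'$ form the required split.

Now consider (i). If $H$ is a forest, apply (ii) with a color class as $I$, so that $r(K_p,H-I)\le h$. If $H$ has a cycle, then the graphs of large girth constructed by Erd\H{o}s \cite{er} give $\ell\ge p^{1+\gamma_0}$ for some $\gamma_0(H)>0$ and all large $p$. Hence $p\le m^{1-\gamma}$ for some $\gamma(H)>0$, and (B) follows from (\ref{maxdeg}). \hfill$\Box$

\medskip\noindent
{\bf Proof of Corollary \ref{special}.} For bipartite $H$, use Theorem \ref{general} (ii) with a color class as $I$. For $H=K_h$, use it with $|I|=1$ and $\zeta=1/h$. Here $r(K_p,K_{h-1})\le p^{h-2}$, and $\ell=O_h(p^{h-1}/\log^{h-2}p)$ by Ajtai, Koml\'os and Szemer\'edi \cite{aks}. \hfill$\Box$

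\medskip\noindent
{\bf Proof of Theorem \ref{fan} and Corollary \ref{order}.} Goodness for $n\ge Cp/\log p$ is the case $h=2$ of Corollary \ref{special}. By Kim's theorem \cite{kim}, $r(K_p,F_n)\ge r(K_p,K_3)=\Omega(p^2/\log p)$, which exceeds $2n(p-1)+1$ when $n\le cp/\log p$. Corollary \ref{order} follows from these two facts, (\ref{lower}), and monotonicity in $n$. \hfill$\Box$

\section{Three lemmas}

The first lemma is a bound on the independence number that is exact for $K_L$.

\begin{lemma}\label{tri}
For an integer $L\ge5$, let
\[
a_1=\frac{11}{6(L+1)},\qquad a_2=\frac{4}{3(L+1)L},\qquad a_3=\frac1{(L+1)L(L-1)},
\]
and $\Phi(U)=a_1|U|-a_2e(U)-a_3t(U)$. Then $\alpha(G[U])\ge\Phi(U)$ for every vertex set $U$ of a graph $G$, and $\Phi(U)=1$ if $U$ is a clique of order $L$.
\end{lemma}
{\bf Proof.} Let $g(j)=a_1j-a_2\binom j2-a_3\binom j3$. The difference $g(j+1)-g(j)$ decreases in $j$ and vanishes at $j=L$. So $g(j)\le g(L)=g(L+1)=1$ for all integers $j\ge0$.

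We work in $G[U]$ and use induction on $|U|$, the empty set being trivial. Let $v$ have degree $d_v$ and lie in $t_v$ triangles. Deleting the closed neighborhood $N[x]$ decreases $\Phi$ by at most
\[
\sum_{v\in N[x]}\Big(a_1-\frac{a_2d_v}2-\frac{a_3t_v}3\Big)-\frac{a_2}2\,e(N[x],U\setminus N[x]).
\]
The sum of this expression over $x\in U$ is
\[
\sum_{v\in U}\bigg[(d_v+1)\Big(a_1-\frac{a_2d_v}2-\frac{a_3t_v}3\Big)-a_2\Big(\binom{d_v}2-t_v\Big)\bigg].
\]
Each summand is linear in $t_v$. At $t_v=\binom{d_v}2$ it equals $g(d_v+1)\le1$. At $t_v=0$ it equals $a_1(d_v+1)-a_2d_v^2\le a_1+a_1^2/(4a_2)<1$. Hence some $x$ has $\Phi(U\setminus N[x])\ge\Phi(U)-1$, and induction applies. \hfill$\Box$

\begin{lemma}\label{mult}
Let $h\ge2$ and $t\ge2$, and let $J$ be a $K_h$-free set with nonnegative weights $w$ and $w(J)\le t$. There is a random function $\mu:J\to\{0\}\cup[1,t^{5^h-1}]$ such that $\E\mu(y)=1$ for all $y$, and
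$\sum_{z\in N_J(y)}\mu(z)w(z)\le 1/t$ whenever $\mu(y)>0$.
\end{lemma}
{\bf Proof.} For $h=2$, take $\mu=1$. For $h>2$, as long as some remaining vertex has a neighborhood of weight more than $1/(2t)$ in the remaining set, remove that neighborhood. This removes $r\le2t^2$ disjoint $K_{h-1}$-free sets. If $r=0$, take $\mu=1$.

Otherwise, with probability $1/2$, double the weights on the final remainder. With the other probability $1/2$, choose a removed set uniformly, multiply its weights by $2r\le t^4$, and apply induction to it with $t^5$ in place of $t$. In both cases set $\mu=0$ elsewhere. \hfill$\Box$

\medskip
The third lemma describes graphs without a generalized fan.

\begin{lemma}\label{dec}
Let $h\ge2$ and $0<\eps\le10^{-3}/h$, let $m=nh$ be large, and let $G$ be $(K_1+nH)$-free. Then $V(G)$ can be partitioned into a set $R$ and sets called {\em clusters}, and each neighborhood can be partitioned as $N(x)=O_x\sqcup J_x$, so that the following hold.

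\medskip
(i) $|O_x|\le m-1$ and $J_x$ is $H$-free.

(ii) Each cluster $D$ contains a nonempty set $Q$, its {\em core}, with $|Q|\le m$, $|D\setminus Q|\le2\eps m$, and $d_Q(x)\ge(1-\eps)m$ for $x\in Q$. Moreover, $D=\{y:d_Q(y)\ge0.6m\}$.

(iii) For each cluster $D$, we have $N_D(x)\subseteq O_x$ for $x\in D$, and every vertex lies in $J_x$ for at most $5h\eps m$ vertices $x\in D$.

(iv) $2e(O_y)\le(1-\eps^2/4)m^2$ for $y\in R$.
\end{lemma}
{\bf Proof.} Call a nonempty set {\em dense} if it has at most $m$ vertices and induces minimum degree at least $(1-\eps)m$. Call a set {\em packable} if disjoint copies of $K_h$ inside it cover all but at most $h-1$ of its vertices. A packable subset of a neighborhood has fewer than $m$ vertices, and two disjoint ones have fewer than $m+h$ in total.

The Hajnal--Szemer\'edi theorem \cite{hs} states that a graph of order $s$ divisible by $h$ and minimum degree at least $(1-1/h)s$ has a $K_h$-factor. So every subset of a dense set $Q$ with at least $m/4$ vertices is packable. This has the following extension.

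\medskip
($*$) {\em Let $X\subseteq Q$ with $|X|\ge m/2$. Let $Y$ consist of at most $2\eps m$ vertices outside $Q$, each with at least $3h\eps m$ neighbors in $X$. Then $X\cup Y$ is packable.}

\medskip\noindent
Indeed, we can greedily complete each vertex of $Y$ to a $K_h$ with unused vertices of $X$, and at least $m/4$ vertices of $X$ remain.

Take a maximal family of disjoint dense sets as the cores, and define their clusters by the formula in (ii). A vertex in two clusters would have two disjoint packable sets of size at least $0.6m$ in its neighborhood. So the clusters are disjoint. Let $R$ be the set of all other vertices.

Let $D$ have core $Q$. For $x\in Q$, put $Y_x=\{y\in N(x)\setminus Q:d_Q(y)\ge4h\eps m\}$. Then $|Y_x|<\eps m$, since otherwise ($*$) gives a packable subset of $N(x)$ of size at least $m$. Counting the edges between $Q$ and $D\setminus Q$ now gives $|D\setminus Q|\le2\eps m$. For $x\in D\setminus Q$, put $Y_x=N_D(x)\setminus Q$; each of its vertices has at least $0.2m$ neighbors in $N_Q(x)$. By ($*$), the set $N_Q(x)\cup Y_x$ is packable for every $x\in D$.

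To form $O_x$, start with this set if $x$ lies in a cluster, and with the empty set if $x\in R$. Then add a maximal family of further disjoint copies of $H$ in $N(x)$. We get $|O_x|\le(n-1)h+h-1$, which proves (i). If $d_Q(y)\ge4h\eps m$, then $y\notin J_x$ for all $x\in Q$, and (iii) follows.

Suppose that (iv) fails for $y$, and let $Q'=\{x\in O_y:d_{O_y}(x)\ge(1-\eps/2)m\}$. Then $|Q'|\ge(1-\eps/2)m$, so $Q'$ is dense. By maximality it shares a vertex $x$ with a core $Q$, and $|Q'\cap Q|<0.6m$ since $y\in R$. Now $N_Q(x)$ and $N_{Q'}(x)\setminus Q$ are disjoint packable sets of total size at least $(1.4-2\eps)m$, a contradiction. \hfill$\Box$

\section{A sampling lemma}

From now on $\kappa=m^{\gamma/300}$. Let $\Lambda=\log m$ in case (A) and $\Lambda=\log m/\log\log m$ in case (B). An event is {\em very likely} if it fails with probability $m^{-\omega(1)}$. We use Freedman's inequality \cite{fr}: if a martingale has increments bounded by $b$ in absolute value, and its conditional variances always sum to at most $V$, then it exceeds its initial value by $s$ with probability at most $\exp(-s^2/(2V+2bs))$.

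The setting of this section is as follows. Let $G$ be a graph on at most $m^3$ vertices with positive weights $u(v)\le\kappa^{-100}$. Let $G_0$ be a spanning subgraph of $G$, with neighborhoods $N_0(v)$. The vertex set is partitioned into linearly ordered {\em cells}. Each cell is either a single {\em loose} vertex or a {\em block}. Let $\cL$ be the set of loose vertices and $\cB$ the union of the blocks. Each vertex $x$ has a $K_h$-free set $J_x\subseteq N(x)$ that is disjoint from its cell. Put $J_v^-=\{x:v\in J_x\}$. Given $\eta$ and $\theta$, define
\[
M_v=N(v),\quad\beta_v=1+\eta\quad(v\in\cL),\qquad\quad M_v=J_v^-,\quad\beta_v=1+12\theta\quad(v\in\cB).
\]
For a family $\cS$ of edges and triangles and a vertex set $Z$, let
\[
\Sigma(\cS,Z)=\sum_{S\in\cS}\prod_{v\in S}L\beta_vu(v)+\frac{u(\cL)}{\log m}+\kappa^{-90}u(Z).
\]

\begin{lemma}\label{sample}
Fix $h$, $\gamma$, an integer $L\ge5$, and $0<\eta\le\theta\le10^{-3}$. There is $\delta>0$ such that the following holds for large $m$. Suppose that, for all vertices $v$ and blocks $B$,

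\medskip
(S1) $u(N(v))\le\log^2m$, $u(N_0(v))\le\kappa^{-25}$ and $u(M_v)\le\delta\Lambda$;

(S2) $1-\eta\le u(B)\le1$, $u(B\cap J_v)\le\kappa^{-100}$ and $u(B\cap J_v^-)\le\theta$;

(S3) in case (A), $J_v$ splits into two pieces, and within each piece all neighborhoods have weight at most $\kappa^{-100}$; in case (B), $u(J_v\cap\cB)\le\kappa^{-100}$.

\medskip\noindent
Then there are random sets $U\subseteq T$ with $T\setminus U\subseteq\cB$, and random weights $0\le\hat w\le\kappa u$, with the following properties.

\medskip
(a) If $x,y\in U$ and the cell of $x$ precedes that of $y$, then $y\notin J_x\cup N_0(x)$.

(b) $\Pr(v\in U)\le2Lu(v)$ and $\E\hat w(v)\ge(1-2\eta)u(v)$ for all $v$. For loose $v$, also $\Pr(v\in U)\ge(1-3\eta)Lu(v)$.

(c) If $Z$ meets every member of $\cS$, then $\sum_{S\in\cS}\Pr(S\subseteq U)\le\Sigma(\cS,Z)$.

(d) Let $\cS_0$ consist of the edges $xz$ outside $G_0$ with $x\in\cB$ and $z\in J_x\setminus J_x^-$. If $Z$ meets all of them, then $\E|T\setminus U|\le\Sigma(\cS_0,Z)/\log m$.

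(e) For every fixed subset $A$ of a block $B$, it is very likely that
\begin{align}\label{conc}
(1-2\eta)u(A)-1/\kappa\le\hat w(A)\le u(A)+1/\kappa .
\end{align}
On a very likely event determined by $\hat w|_B$, the set $T\cap B$ is distributed, given $\hat w|_B$, as $L$ successive draws without replacement with probabilities proportional to $\hat w$. Outside this event, $T\cap B=\emptyset$.
\end{lemma}
{\bf Proof.} Implicit constants in this proof may depend on $h$, $\gamma$ and $L$. Let $t_1=\log^4m$. In case (A), put $t_i=t_1$ and $\Gamma=2^{4L}$. In case (B), put $t_{i+1}=t_i^{5^h}$ and $\Gamma=2^Lt_{3L+1}$. Set
\[
W=\frac{\log\kappa}{50L\log\Gamma}.
\]
Then $\Gamma=\kappa^{o(1)}$, $W\le\log m$ and $W=\Omega(\Lambda)$. Choose $\delta$ so that $\delta\Lambda\le\eta W$.

Start with $w=u$ and $T=U=\emptyset$, and process the cells in order. A weight $w(v)$ will always be $0$ or at least $u(v)$. Let $V^+$ be the union of the unfinished cells. For $v\in V^+$, define
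\[
\Psi_v=w(v)\left(1-\frac{\log(w(v)/u(v))+|U\cap M_v|}{\log\kappa}-\frac{w(M_v\cap V^+)}{W}\right),
\]
with $\Psi_v=0$ if $w(v)=0$. Thus $\Psi_v\le w(v)$, and initially $\Psi_v\ge(1-\eta)u(v)$.

When a cell $P$ is reached, record $\hat w=w$ on $P$. From then on only the weights of {\em later} vertices, those in cells after $P$, change. Call $x\in P$ {\em overloaded} if the later vertices of $J_x$ have total weight more than $2\log m$ at this moment. Let $J_x^*$ be empty if $x$ is overloaded, and the set of later vertices of $J_x$ otherwise.

If $P$ is a block and either $w(P)<1-4\eta$ or $w(P\cap J_y^-)>2\theta$ for some $y$, we skip $P$. Otherwise we perform $L$ {\em rounds}. At the start of a round, define a distribution $\pi$ on $P\setminus T$. For a block, $\pi(x)=w(x)/w(P\setminus T)$. For a loose cell, $\pi(x)=w(x)$, and with the remaining probability nothing is sampled. Put $q_y=\pi(\{x:y\in J_x^*\})$. The round consists of three mixings followed by one draw, each using a fresh sample $x$ from $\pi$.

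\medskip
{\it Mixing.} Multiply the weights on $J_x^*$ by a random function $\mu$. In case (A), $\mu$ is $2$ on a uniformly chosen piece of $J_x$ and $0$ on the other. In case (B), for the $i$th mixing of the cell, $\mu$ is given by Lemma \ref{mult} with the current weights and $t=t_i$.

{\it Draw.} Add $x$ to $T$, and also to $U$ unless it is overloaded. Set $w=0$ on $J_x^*$. Then, whether or not a vertex was sampled, divide each later weight $w(y)$ by $1-q_y$.

\medskip\noindent
After the last round, set $w=0$ on the later $G_0$-neighbors of $T\cap P$, and remove $P$ from $V^+$. Finally, {\em retire} every $v\in V^+$ with $\Psi_v\le0$ by setting $w(v)=0$. Retirement decreases no $\Psi_v$.

Property (a) is immediate. Whenever a cell is reached, each $v\in V^+$ with $w(v)>0$ has $\Psi_v>0$, and hence
\begin{align}\label{alive}
w(v)\le\kappa u(v),\qquad |U\cap M_v|\le\log m,\qquad w(M_v\cap V^+)\le\log m .
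\end{align}
It follows that $\pi(x)\le(1+5\eta)w(x)$, that $q_y\le3\theta$ in a block, and that $q_y\le\kappa^{-99}$ in a loose cell. Within one cell, weights grow by a factor $O(t_i/t_1)$ before the $i$th mixing, and by at most $\Gamma$ altogether. In particular $w(J_x^*)\le t_i$, so Lemma \ref{mult} does apply. In both cases the weights $w'$ just after the $i$th mixing satisfy
\begin{align}\label{mixed}
w'(N(y)\cap J_x^*)\le1/t_i\quad\text{for all $y\in J_x^*$ with $w'(y)>0$}.
\end{align}
Mixings and draws preserve the expectation of every weight.

Let $r_v$ be the number of draws still to be made in the cell of $v$; it is $L$ for a later cell and $0$ for a finished one. Put $\tilde w(v)=1$ for $v\in U$, $\tilde w(v)=0$ for $v\in T\setminus U$, and $\tilde w(v)=\beta_vr_vw(v)$ for $v\notin T$. For a clique $S$ with at most three vertices, let $Y_S=\prod_{v\in S}\tilde w(v)$. At the end, $Y_S$ is the indicator of $S\subseteq U$. The {\em error of $S$} in a mixing is the new value of $Y_S$ if $|S\cap J_x^*|\ge2$, and is $0$ otherwise.

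\begin{claim}\label{round}
In one round, the conditional expected increase of $Y_S$ is at most twice the expected sum of the errors of $S$. Outside the rounds, $Y_S$ does not increase.
\end{claim}
{\bf Proof.} Let $q_S=\pi(\{x:|S\cap J_x^*|\ge2\})$. Apart from its error, a mixing multiplies the expectation of $Y_S$ by $1-q_S$.

Consider the draw. Let $S^+$ be the set of later vertices of $S$, and let $q=\sum_{y\in S^+}q_y\le9\theta$. The probability that $J_x^*$ misses $S^+$ is at most $1-q+2q_S$, while $\prod_{y\in S^+}(1-q_y)\ge1-q$. So the product over $S^+$ grows in expectation by a factor at most $1+3q_S$. Suppose that $S$ has $j$ vertices in $P\setminus T$ and that $r$ draws remain. Each such vertex $v$ satisfies $\pi(v)\prod_{y\in S^+}(1-q_y)^{-1}\le\beta_vw(v)$. Distinguishing whether one of them is drawn, we see that the draw multiplies the expectation of $Y_S$ by at most
\[
\frac{(1+3q_S)(r-1)^j+j(r-1)^{j-1}}{r^j}\le1+3q_S .
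\]
The claim follows since $(1-q_S)^3(1+3q_S)\le1$ and $1+3q_S\le2$. \hfill$\Box$

\begin{claim}\label{drift}
Suppose that $P$ has just been reached, that $v$ is later, and that $\omega=w(M_v\cap P)$. The conditional expected change of $\Psi_v$ while $P$ is processed, not counting retirement, is at least
\[
\frac{\omega\,w(v)}{2W}-\kappa^3u(v)\,u(N_0(v)\cap P).
\]
\end{claim}
{\bf Proof.} Removing $P$ from $V^+$ at the initial weights adds $\omega w(v)/W$ to $\Psi_v$. In each round $q_v\le\pi(M_v)\le2\omega$. So in expectation the rounds increase $w(v)\log(w(v)/u(v))$ by at most $L(4+6\log\Gamma)\omega w(v)$, and $w(v)|U\cap M_v|$ by at most $4L\omega w(v)$. By Claim \ref{round} and (\ref{mixed}), they increase the sum of $w(v)w(z)$ over later $z\in M_v$ by at most $12L\omega w(v)/t_1$ in expectation. By the choice of $W$, these three changes cost less than $\omega w(v)/(2W)$.

Finally, a $G_0$-neighbor of $v$ is drawn with probability at most $2L\kappa\, u(N_0(v)\cap P)$. This costs at most $\Gamma\kappa u(v)$, and setting other weights to zero cannot decrease $\Psi_v$. \hfill$\Box$

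\medskip
By (S1), the negative terms in Claim \ref{drift} add up to at most $\eta u(v)$. Hence $\E\hat w(v)\ge(1-2\eta)u(v)$. A loose vertex of positive weight is not overloaded, by (\ref{alive}), so it enters $U$ with conditional probability $1-(1-\hat w(v))^L$. Together with Claim \ref{round} for $S=\{v\}$, this proves (b). Since $\E\Psi_v\le\E w(v)\le u(v)$, Claim \ref{drift} also gives
\begin{align}\label{hits}
\sum_P\E\big[w(v)\,w(M_v\cap P)\big]\le u(v)\log m ,
\end{align}
where $P$ runs over the cells before that of $v$, and each term is evaluated when $P$ is reached.

\begin{claim}\label{cconc}
Property (e) holds.
\end{claim}
{\bf Proof.} We follow $w(A)$ and $\sum_{v\in A}\Psi_v$ until $B$ is reached. During this time $w(v)|U\cap M_v|=0$ for $v\in A$. Let $\xi_P$ be the change in either quantity caused by the weight updates of a cell $P$, where $P$ is first removed from $V^+$ and retirement is not counted. Put
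\[
\lambda(z)=\mathbf 1_{z\in A}+u(A\cap J_z),\qquad \phi(x)=\sum_{z\in J_x\cup N_0(x)}u(z)\lambda(z).
\]
By (S1) and (S2), $\phi(x)\le\kappa^{-24}$ and $\sum_xu(x)\phi(x)\le2\log^4m$.

Every weight $w(z)$ lies in $\{0\}\cup[u(z),\Gamma\kappa u(z)]$. So $|\xi_P|\le\kappa^2\sum_z\lambda(z)|w'(z)-w(z)|$, where $w$ and $w'$ are the weights before and after the updates. Each sampled $x$ contributes at most $2\Gamma\kappa\phi(x)$ to this sum, and each division step contributes at most $2\Gamma\kappa\sum_x\pi(x)\phi(x)$. Therefore $|\xi_P|\le\kappa^{-20}$, and the conditional expectation of $|\xi_P|$ is at most $\kappa^5\sum_{x\in P}u(x)\phi(x)$. So the conditional variances sum to at most $\kappa^{-14}$. By Freedman's inequality, $\sum_P\xi_P$ is very likely within $1/\kappa$ of the sum of its conditional means.

For $w(A)$ these means are nonpositive, and retirement only lowers $w(A)$. This gives the upper bound in (\ref{conc}). Claim \ref{drift} and $\Psi_v\le w(v)$ give the lower bound. Applying (\ref{conc}) to $B$ and to all sets $B\cap J_y^-$ shows that $B$ is very likely not skipped. \hfill$\Box$

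\begin{claim}\label{errors}
If $Z$ meets every member of $\cS$, then twice the expected total error of the members of $\cS$ is at most $u(\cL)/\log m+\kappa^{-90}u(Z)$.
\end{claim}
{\bf Proof.} First consider errors in which $S\cap J_x^*$ contains a loose vertex $y$. In the $i$th mixing of a cell, (\ref{mixed}) shows that the choices for a second vertex of $S\cap J_x^*$ have total new $\tilde w$-weight $O(1/t_i)$. As $M_y=N(y)$, (\ref{alive}) and (\ref{mixed}) show that the choices for a third vertex of $S$ have total new $\tilde w$-weight $O(t_i\log m/t_1)$. So these errors sum to $O(w'(y)\log m/t_1)$. The event $y\in J_x^*$ has conditional probability $q_y\le2w(M_y\cap P)$. By (\ref{hits}), the expected total over all mixings and all $y$ is $O(u(\cL)/\log^2m)$.

In any other nonzero error, $S\cap J_x^*$ contains two vertices $y,z\in\cB$, which in case (A) lie in the same piece of $J_x$. We have $\pi(x)\le2\kappa u(x)$, $\tilde w(v)\le2L\Gamma\kappa u(v)$ for $v\notin U$, and $\Pr(v\in U)\le2Lu(v)$. So a given pair $(x,S)$ contributes at most $\kappa^5u(x)\prod_{v\in S}u(v)$ in expectation. By symmetry, we may assume that $y$ or the third vertex of $S$ lies in $Z$. Fix this vertex of $Z$. Summing over $z$ gives a factor at most $\kappa^{-100}$ by (S3), and summing over each remaining vertex gives a factor at most $\log^2m$ by (S1). The total is $O(\kappa^{-95}u(Z)\log^4m)$. \hfill$\Box$

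\medskip
Claims \ref{round} and \ref{errors} give $\sum_{S\in\cS}\E Y_S\le\Sigma(\cS,Z)$, even if each $Y_S$ is evaluated at its own prescribed time between cells. This proves (c).

If $x$ is overloaded and has positive weight, then by (\ref{alive}) and (S1) the later vertices $z$ with $xz\in\cS_0$ have total weight at least $\frac12\log m$. Also, $x$ is drawn with conditional probability at most $2Lw(x)$. Evaluate $Y_S$ when the first cell meeting $S$ is reached. Then
\[
\E|T\setminus U|\le\frac{4}{L\log m}\sum_{S\in\cS_0}\E Y_S ,
\]
which proves (d) and completes the proof of Lemma \ref{sample}. \hfill$\Box$

\section{Proof of Theorem \ref{ind}}

Choose $\eps$ so that $\theta=6h\eps$ is a sufficiently small absolute constant. Next choose an integer $L$ sufficiently large in terms of $\eps$, and put $\eta=1/L$. Take $\delta\le1$ from Lemma \ref{sample}, and let $c=\eta\delta/12$. In this section the constants in $O(\cdot)$ are absolute, and $o(\cdot)$ refers to $m\to\infty$.

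Apply Lemma \ref{dec}. A {\em part} is a cluster or a single vertex of $R$. An {\em arc} is a pair $(x,y)$ with $y\in O_x$. It is {\em crossing} if its ends lie in different parts and are not both in $R$. Let $X$ be the number of crossing arcs. Let $X_D$ and $X_y$ count those starting in a cluster $D$ and at a vertex $y\in R$, respectively. If $D$ contains $\bar e(D)$ nonadjacent pairs, put $\rho_D=2\bar e(D)/(m|D|)$. Summing $|O_x|\le m-1$ over $x\in D$ gives
\begin{align}\label{size}
\frac{|D|}m\le1+\rho_D-\frac{X_D}{m|D|}.
\end{align}
A vertex of $D$ has at most $0.41m$ non-neighbors in $D$, and a core vertex has at most $3\eps m$. Hence $\rho_D\le4\eps$.

Let $k=\lceil m^{1-\gamma/2}\rceil$ in case (A) and $k=\lceil m^{\gamma/2}\rceil$ in case (B). Call a set $S$ {\em thin} if $k\le|S|\le kL^h$ and it induces maximum degree at most $\eta|S|$. Every $K_h$-free set of size $kL^h$ contains a thin set. To see this, pass to the neighborhood of a vertex of too large degree as long as there is one; this happens at most $h-2$ times.

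From each cluster $D$, remove disjoint thin sets until their union $D^0$ has at least $10\eps m$ vertices or no thin set remains. From now on, only the removed sets are called thin. Put $D^1=D\setminus D^0$ and $\sigma_D=|D^0|/|D|\le11\eps$. Call $D$ {\em tight} if $|D^0|<10\eps m$. If $D$ is not tight, then $\sigma_D\ge9\eps$. If $D$ is tight, then
\begin{align}\label{small}
|J_x\cap D^1|<kL^h\le m\kappa^{-100}/2\quad\text{for every vertex $x$}.
\end{align}

We now define random weights $u^*$ and a random set $F$. Each vertex of $R$ is loose and has weight $1/m$. Independently, each cluster $D$ makes exactly one of the following choices.

\medskip
{\it Choice 1.} With probability $|S|/|D|$, it selects a given thin set $S\subseteq D^0$. The vertices of $S$ are loose and have weight $1/|S|$.

{\it Choice 2.} This choice is available only if $D$ is tight. Call a vertex of $D^1$ {\em low} if it has at most $m/\log^3m$ non-neighbors in $D^1$. With probability $m^{-2}\log m$, the cluster selects a given nonadjacent pair of low vertices and puts it in $F$.

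{\it Choice 3.} With the remaining probability, which is $1-O(\eps)$, the vertices of $D^1$ get weight $1/|D^1|$. They form a block if $D$ is tight, and are loose otherwise.

\medskip\noindent
All other weights are zero. Let $\cL^*$ be the set of loose vertices. Each vertex lies in $F$ with probability at most $1/(m\log^2m)$.

{\em Delete} a vertex $v$ if $v\in J_x$ for some $x\in F$, or if $u^*(M_v)>\delta\Lambda$. Here $M_v=J_v^-$ if $v\in D^1$ for a tight cluster $D$, and $M_v=N(v)$ otherwise. Even given the choice of the cluster containing $v$, we have $\E u^*(N(v))\le3c\Lambda$. So by Markov's inequality $v$ is deleted with conditional probability at most $\eta/4+1/\log m\le\eta/2$.

For tight $D$ and a fixed $A\subseteq D^1$, the number of deleted vertices of $A$ is at most
\[
\sum_{x\in F}|J_x\cap A|+\frac1{\delta\Lambda}\sum_zu^*(z)|J_z\cap A| .
\]
This has mean at most $\eta|A|/2$. By (\ref{small}), it is a sum of independent contributions from the parts, each at most $2m\kappa^{-100}$. By Freedman's inequality it is very likely that
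\begin{align}\label{deleted}
\text{at most $\eta|A|/2+m/\kappa$ vertices of $A$ are deleted.}
\end{align}
Similarly, $u^*(N(v))$ is a sum of independent variables in $[0,1]$ with total mean at most $\log m$, so it is very likely at most $\log^2m$.

If this last bound fails for some $v$, or if (\ref{deleted}) fails for some $A=D^1$, we delete all vertices and put $T=U=\emptyset$. Otherwise we apply Lemma \ref{sample} to the graph induced by the undeleted vertices of positive weight, with $u=u^*$ on these vertices. The remaining data are as follows. Order the parts uniformly at random, independently of the choices, and order loose vertices within a cluster arbitrarily. Let $Z$ consist of the loose vertices and those block vertices that are incident with more than $m\kappa^{-26}$ crossing arcs. Let $G_0$ consist of the edges underlying crossing arcs with both ends outside $Z$.

Condition (S1) is clear. Condition (S2) follows from (\ref{small}), (\ref{deleted}) and Lemma \ref{dec} (iii). In case (A), (S3) holds since $m^{1-\gamma}/k\le\kappa^{-100}$. In case (B), it follows from the first inequality in (\ref{small}), since there are at most $2m^{1-\gamma}$ clusters. We obtain $T$, $U$ and $\hat w$, and set $\hat w=0$ on deleted vertices. By Lemma \ref{tri},
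\begin{align}\label{basic}
\alpha(G)\ge|F|-e(F)+\Phi(U)-e(F,U).
\end{align}

We take expectations in (\ref{basic}), and measure the errors against
\[
\Xi=\frac{|R|}m+\sum_D\sigma_D+\frac X{m^2}.
\]
Since the clusters choose independently, $\E e(F)\le\E|F|/\log m$. Every edge from $F$ to $U$ is a crossing arc, so property (b) gives $\E e(F,U)=o(X/m^2)$. Also $\E u^*(\cL^*)\le\Xi/\eps$ and $u(Z\cap\cB)\le4\kappa^{26}X/m^2$. Every edge of $\cS_0$ underlies a crossing arc and meets $Z$, so (d) gives $\E|T\setminus U|=o(\Xi)$.

Let $\cS$ be the family of edges and triangles that are not contained in a block and that (a) allows in $U$. In a member of $\cS$, any two vertices in different parts form an arc from the earlier part to the later one, and this arc is not an edge of $G_0$. Hence every member meets $Z$. Define the {\em cost} of $S$ to be $\prod_{v\in S}\beta_vu^*(v)$, multiplied by $4/3$ for an edge and by $1+\eta$ for a triangle. For each block we have $\Phi(U\cap B)\ge\Phi(T\cap B)-|(T\setminus U)\cap B|$. Therefore (b), (c) and (\ref{basic}) give
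\begin{align}\label{master}
\alpha(G)\ge\E\bigg[\Big(1-\frac1{\log m}\Big)|F|&+\sum_B\Phi(T\cap B)+\Big(\frac{11}6-O(\eta)\Big)u^*(\cL^*)\nonumber\\
&-\sum_{S\in\cS}\mathrm{cost}(S)\bigg]-o(\Xi).
\end{align}

Consider the triangles of $\cS$ with two vertices in one thin set and the third in another part. Each contains a crossing arc, and within a thin set every neighborhood has weight at most $\eta$. So their expected total cost is $O(\eta X/m^2)$, and we set them aside.

For every other edge or triangle $S$ that is not inside a cluster,
\[
\E\prod_{v\in S}\beta_vu^*(v)\le(1+O(\theta))\,m^{-|S|},
\]
and $O(\theta)$ may be replaced by $O(\eta)$ if $S\subseteq R$. When such an $S$ belongs to $\cS$, we charge its cost to the first part that it meets.

\begin{claim}\label{sparse}
For $y\in R$, the term $(11/6-O(\eta))/m$ minus the expected charge to $y$ is at least
\[
\frac1m+\frac{\eps^2}{500m}+\frac{X_y}{400m^2}.
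\]
\end{claim}
{\bf Proof.} Put $s=X_y/m$. The expected number of edges whose order allows a charge to $y$ is at most $m/2$. The corresponding number of triangles is at most $\tau/6$, where $\tau=\sum_{x\in O_y}\tau_x$ and
\[
\tau_x=\begin{cases}|O_x\cap O_y|&\text{if }x\in R,\\
|(O_x\cap O_y)\setminus D|+\frac32|O_x\cap O_y\cap D|&\text{if $x$ lies in a cluster $D$.}\end{cases}
\]
Indeed, a given order of three parts has probability $1/6$. A pair inside $D$ follows $y$ with probability $1/2$ and is counted twice.

For $x\in D$ we have $|O_x\setminus D|\le0.4m$, and $|O_x\setminus D|\le\eps m$ if $x$ is in the core. If $|O_y\cap D|\le0.3m$, then $\tau_x\le0.85m$ for all $x\in O_y\cap D$. Otherwise all but an $O(\eps)$ fraction of $O_y\cap D$ lies in the core. As $d_D(y)\le(0.6+2\eps)m$, the average of $\tau_x$ over $O_y\cap D$ is then at most $0.95m$. Thus $\tau\le(1-s/20)m^2$.

On the other hand, Lemma \ref{dec} (iv) gives $\tau\le(1-\eps^2/4+s/2)m^2$. Combining the two bounds with weights $19/20$ and $1/20$, we get $\tau\le(1-s/50-\eps^2/80)m^2$. So the quantity in the claim is at least
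\[
\frac1m\left(\frac{11}6-\frac23-\frac16\Big(1-\frac s{50}-\frac{\eps^2}{80}\Big)-O(\eta)-O(\theta s)\right),
\]
which suffices. \hfill$\Box$

\begin{claim}\label{out}
The expected charge to a cluster $D$ is at most $0.92X_D/m^2$.
\end{claim}
{\bf Proof.} An edge or triangle is charged to $D$ with probability at most $1/2$ over the order. A triangle charged to $D$ contains two arcs leaving $D$, and we share its cost between them. An arc $(x,y)$ leaving $D$ lies in at most
$d_D(y)+|O_x\setminus D|\le(1+2\eps)m$
such triangles. So its expected share, including the edge $xy$, is at most $(\frac23+\frac14+O(\theta))/m^2$. \hfill$\Box$

\begin{claim}\label{in}
The terms of (\ref{master}) that involve only vertices of a cluster $D$ have total expectation at least $1+\rho_D+\sigma_D/100-m^{-10}$.
\end{claim}
{\bf Proof.} Choice 1 has probability $\sigma_D$ and contributes at least $11/6-O(\eta)\ge1.83$, since the selected set is thin. If $D$ is not tight, Choice 3 contributes at least $\frac{11}6-\frac23-\frac16-O(\eta)=1-O(\eta)$. The claim then follows from $\sigma_D\ge9\eps$ and $\rho_D\le4\eps$.

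Let $D$ be tight. We divide its nonadjacent pairs into three classes, and pay for their shares of $\rho_D$ with the excess over $1$ of the three choices. The pairs meeting $D^0$ contribute at most $0.82\sigma_D$ to $\rho_D$, so Choice 1 pays for them with $\sigma_D/100$ to spare. A pair of low vertices contributes $2/(m|D|)$, and Choice 2 gains $(1-o(1))m^{-2}\log m$ for it. Let $f$ be the number of remaining pairs. Since $25/12>2$, it suffices to show that, given Choice 3,
\begin{align}\label{block}
\E\,\Phi(T\cap D^1)\ge1+\Big(\frac{25}{12}-O(\eps)\Big)\frac f{m^2}-m^{-10}.
\end{align}

The vertices with more than $0.1m$ non-neighbors in $D^1$ lie outside the core, so there are at most $2\eps m$ of them in $D^1$. Hence only $O(\eps f)$ of the $f$ pairs consist of two such vertices, and we ignore these pairs. Every other pair $xy$ satisfies
\begin{align}\label{degsum}
d_{D^1}(x)+d_{D^1}(y)\ge(1.5-O(\eps))m .
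\end{align}
Assign each such pair to an end that is not low. Let $A_y$ be the set of other ends of the pairs assigned to $y$. At most $2f\log^3m/m$ of the sets $A_y$ are nonempty.

By (b), (e) and (\ref{deleted}), we have $\E\hat w(y)\ge(1-O(\eps))/m$ for $y\in D^1$. Moreover, it is very likely that $L$ vertices are drawn from $D^1$, that $\hat w(D^1)\le1+1/\kappa$, and that
\begin{align}\label{tests}
\hat w(A)\ge(1-O(\eps))|A|/m-3/\kappa
\end{align}
for all the sets $A=A_y$ and $A=N_{D^1}(y)$.

Suppose that these very likely events occur, and write $T'=T\cap D^1$. The number of triples in $T'$ that are not triangles is at least $\frac12\sum(d_{T'}(x)+d_{T'}(y))$, summed over the nonadjacent pairs $xy$ of $T'$, since each such triple contributes at most $1$. As an $L$-clique has $\Phi=1$, summing over the same pairs gives
\[
\Phi(T')\ge1+\sum\Big(a_2+\frac{a_3}2\big(d_{T'}(x)+d_{T'}(y)\big)\Big).
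\]
Given $\hat w|_{D^1}$, two or three specified draws produce specified distinct vertices with probability at least $1-o(1)$ times the product of their weights. By (\ref{degsum}) and (\ref{tests}), the conditional expectation of $\Phi(T')$ is therefore at least
\[
1+\Big(\frac43+\frac34-O(\eps)\Big)\sum_y\hat w(y)\hat w(A_y).
\]
Apply (\ref{tests}) to each nonempty $A_y$ and take expectations. The terms $3/\kappa$ cost $O(f\log^3m/(\kappa m^2))$ in total, and (\ref{block}) follows. \hfill$\Box$

\medskip
By (\ref{size}) and Claims \ref{out} and \ref{in}, each cluster contributes at least
\[
\frac{|D|}m+\frac{\sigma_D}{100}+\frac{X_D}{20m^2}-m^{-10}
\]
to (\ref{master}). Adding Claim \ref{sparse} and the triangles that were set aside, we obtain
\[
\alpha(G)\ge\frac{|G|}m+\Big(\frac{\eps^2}{500}-O(\eta)-o(1)\Big)\Xi-m^{-7}\ge\frac{|G|}m-m^{-7}.
\]
Both $m\alpha(G)$ and $|G|$ are integers, so $\alpha(G)\ge|G|/m$. This proves Theorem \ref{ind}. \hfill$\Box$

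\section{Problems and remarks}

Theorem \ref{fan} determines the order of the threshold for fans, but our constant is large and we have not computed it. So the theorem leaves finitely many pairs $(n,p)$ in the conjecture of \cite{sbb} undecided. By \cite{hw}, all of them have $n<5(p-2)/2$.

\begin{problem}
Is $F_n$ $K_p$-good for all $n\ge(1+o(1))\,r(K_p,K_3)/(2p)$?

{\rm This would mean that, asymptotically, triangle-free graphs are the only obstruction. Our proof gives the statement with a large constant in place of $1+o(1)$.}
\end{problem}

\begin{problem}
For every fixed $H$ with an edge, is $K_1+nH$ $K_p$-good for $n\ge C_H\,r(K_p,K_1+H)/p$?

{\rm No smaller order is possible. The answer is positive when $H$ is a forest: then $\ell=O(p)$ by \cite{c}, and Corollary \ref{special} and Kim's bound apply. For general $H$, we have not been able to remove the factor $\log\log\ell$ from Theorem \ref{general} (i). The methods of \cite{oai-i} may be relevant. Also, our constants depend on $H$, whereas the bounds from \cite{cl,zc,hw} are uniform in $H$.}
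\end{problem}

\begin{thebibliography}{99}

\bibitem{aeks} M. Ajtai, P. Erd\H{o}s, J. Koml\'os and E. Szemer\'edi, On Tur\'an's theorem for sparse graphs, {\em Combinatorica} 1 (1981), 313--317.

\bibitem{aks} M. Ajtai, J. Koml\'os and E. Szemer\'edi, A note on Ramsey numbers, {\em J. Combin. Theory Ser. A} 29 (1980), 354--360.

\bibitem{br} D. Brada\v{c}, Off-diagonal Ramsey numbers, arXiv:2605.28793.

\bibitem{be} S. A. Burr and P. Erd\H{o}s, Generalizations of a Ramsey-theoretic result of Chv\'atal, {\em J. Graph Theory} 7 (1983), 39--51.

\bibitem{cl} F. Chung and Q. Lin, Fan-complete Ramsey numbers, arXiv:2208.05829.

\bibitem{c} V. Chv\'atal, Tree-complete graph Ramsey numbers, {\em J. Graph Theory} 1 (1977), 93.

\bibitem{er} P. Erd\H{o}s, Graph theory and probability, {\em Canad. J. Math.} 11 (1959), 34--38.

\bibitem{fr} D. A. Freedman, On tail probabilities for martingales, {\em Ann. Probab.} 3 (1975), 100--118.

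\bibitem{hs} A. Hajnal and E. Szemer\'edi, Proof of a conjecture of P. Erd\H{o}s, in {\em Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.

\bibitem{hw} X. Hou and X. Wang, Independence number, clique number, and maximum degree, arXiv:2611.27126.

\bibitem{jo} A. Johansson, Asymptotic choice number for triangle free graphs, and The choice number of sparse graphs, manuscripts, 1996.

\bibitem{kim} J. H. Kim, The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$, {\em Random Structures Algorithms} 7 (1995), 173--207.

\bibitem{lr} Y. Li and C. C. Rousseau, Fan-complete graph Ramsey numbers, {\em J. Graph Theory} 23 (1996), 413--420.

\bibitem{ms} A. Martinsson and R. Steiner, Local Shearer bound, arXiv:2501.00567.

\bibitem{oai-i} OpenAI, A logarithmic independence bound for clique-free graphs, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{oai-r} OpenAI, The sharp logarithmic exponent of $r(5,t)$, and Sharp logarithmic exponents for fixed off-diagonal Ramsey numbers, preprints, 2026, \url{https://github.com/openai/math}.

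\bibitem{reed} B. Reed, $\omega$, $\Delta$, and $\chi$, {\em J. Graph Theory} 27 (1998), 177--212.

\bibitem{sh} J. B. Shearer, A note on the independence number of triangle-free graphs, {\em Discrete Math.} 46 (1983), 83--87.

\bibitem{sbb} Surahmat, E. T. Baskoro and H. J. Broersma, The Ramsey numbers of fans versus $K_4$, {\em Bull. Inst. Combin. Appl.} 43 (2005), 96--102.

\bibitem{zc} Y. Zhang and Y. Chen, Ramsey goodness of fans, arXiv:2310.13204.

\end{thebibliography}

\end{document}
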